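\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\DeclareMathOperator{\dimh}{dim_H}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\title[Thin points of fBm local time]{On the multifractal spectrum of fractional Brownian local time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dolgopyat and Sidorov \cite{DS} and Hu and Taylor \cite{HT} found the multifractal
spectrum of Brownian local time by using the regenerative structure of the zero set.
We solve the corresponding problem for fractional Brownian motion from $\R^N$ to $\R^d$,
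for every Hurst index $H$ for which local times exist. The spectrum is determined by the
critical negative moment of the local time of the unit ball. We compute that exponent
when $d=1$ and either $N\ge2$ or $H\le\frac12$. In those cases the points of upper local
dimension $\gamma$ have Hausdorff dimension $N(N-H)/\gamma-H$. We also show that this
formula fails when $N=1$ and $H>\frac12$.
\end{abstract}
\maketitle

\section{Introduction}

Let $B=\{B(t)\}_{t\in\R^N}$ be an $\R^d$-valued \emph{fractional Brownian motion} (fBm) of
index $H\in(0,1)$. Its coordinates are independent, continuous, centered Gaussian
fields with $B_i(0)=0$ and $\E|B_i(t)-B_i(s)|^2=|t-s|^{2H}$. We assume throughout that
\[
	\alpha:=N-Hd>0.
\]
This is the condition under which $B$ has local times \cite{Pitt}, that is, random
measures $\ell^x$ on $\R^N$ such that $\int_D F(B(t))\,\d t=\int F(x)\ell^x(D)\,\d x$ for
all Borel sets $D$ and Borel functions $F\ge0$. The measure $\ell^x$ is carried by the level set
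\[
	\mathcal Z^x=\{t\in\R^N\setminus\{0\}:B(t)=x\}.
\]
Write $U(t,r)$ for the closed ball of center $t$ and radius $r$. The \emph{upper local
dimension} of $\ell^x$ at $t$ is
\[
	\overline\gamma_x(t)=\limsup_{r\to0^+}\frac{\log\ell^x(U(t,r))}{\log r}.
\]
The H\"older estimates for local times \cite{Pitt,Xiao} imply that
$\overline\gamma_x\ge\alpha$ everywhere. A point of $\mathcal Z^x$ is \emph{thin} if
this inequality is strict there. The multifractal problem is to find the Hausdorff dimension of
\[
	\mathcal T^x(\gamma)=\{t\in\mathcal Z^x:\overline\gamma_x(t)=\gamma\}
	\qquad(\alpha\le\gamma\le\infty).
\]

For linear Brownian motion the answer is $(1-\gamma)/(2\gamma)$ for
$\gamma\in[\frac12,1]$. See Dolgopyat and Sidorov \cite{DS}, and Hu and Taylor \cite{HT},
who obtained the spectrum $\alpha(2\alpha/\gamma-1)$ for the occupation measure of an
$\alpha$-stable subordinator. Spectra of the same kind are known for super-Brownian
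motion \cite{PT}, Brownian intersection local times \cite{KM}, and stable-like processes
\cite{SY}. All of these results use the Markov property.

For fBm, large values of the local time are well understood \cite{Xiao,CLRS}. Much less is
known about small values. When $N=d=1$, M\"onch \cite{Monch} used Palm theory to show that
$\P\{\ell^0([0,1])\le u\}$ decays with exponent $1$ as $u\to0^+$. Thin points, however,
depend on a full neighborhood of a zero, and the two sides of a zero are dependent when
$H\ne\frac12$. To our knowledge, the literature contains the spectrum only in the
Brownian case. We find it for all $N$, $d$ and $H$, in terms of the number
\begin{equation}\label{kappa}
	\kappa=\sup\{p\ge0:\E[\Lambda^{-p}]<\infty\}
	=\liminf_{u\to0^+}\frac{\log\P\{\Lambda\le u\}}{\log u},
	\qquad\Lambda=\ell^0(U(0,1)).
\end{equation}

\begin{theorem}\label{th:main}
	Let $x\in\R^d$. Almost surely, for every open set $O$ that meets $\mathcal Z^x$ and
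	every $\gamma\in[\alpha,\infty]$,
	\[
		\dimh(\mathcal T^x(\gamma)\cap O)=f(\gamma)
		:=\alpha\Big(1-\kappa+\frac{\kappa\alpha}{\gamma}\Big),
	\]
	with the understanding that the set is empty if and only if $f(\gamma)<0$.
\end{theorem}

\begin{theorem}\label{th:kappa}
	We always have $1<\kappa\le N/\alpha$. Moreover:
	\begin{enumerate}
		\item[(i)] If $d=1$, and $N\ge2$ or $H\le\frac12$, then
		$\P\{\Lambda\le u\}=u^{N/\alpha+o(1)}$ as $u\to0^+$. In particular, $\kappa=N/\alpha$.
		\item[(ii)] If $N=d=1$ and $H>\frac12$, then $\kappa\le2<N/\alpha$.
	\end{enumerate}
\end{theorem}

Since $\kappa>1$, the largest upper local dimension on a level set is the finite number
\[
	\gamma_*=\kappa\alpha/(\kappa-1).
\]
In particular, for fixed $x$, every point of $\mathcal Z^x$ lies in the support of
$\ell^x$ a.s. We do not determine the numerical value of $\kappa$ outside case (i).
Within that case the two theorems give the following.

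\begin{corollary}\label{cor}
	Let $d=1$, let $N\ge2$ or $H\le\frac12$, and let $x\in\R$. Almost surely on
	$\{\mathcal Z^x\ne\varnothing\}$,
	\[
		\dimh\mathcal T^x(\gamma)=\frac{N(N-H)}{\gamma}-H
		\qquad\text{for all }\gamma\in\Big[N-H,\frac{N(N-H)}{H}\Big],
	\]
	and $\overline\gamma_x$ takes no other value on $\mathcal Z^x$.
\end{corollary}

Thus, when $N=1$ and $H<\frac12$, the spectrum differs from that of the stable
regenerative set of the same dimension. Its right endpoint is $(1-H)/H$ instead of $2(1-H)$.

The proofs use a truncated white-noise representation, which makes distant parts of the field exactly
independent. Khoshnevisan and Lee \cite{KL} use such a truncation for slow points, and
they bound the error in the supremum norm. Local time is not continuous in that norm, so we
remove the error by a Cameron--Martin shift instead (Lemma \ref{lem:compare}). We then
replace the Markov property by an exponential supermartingale indexed by scale
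(Lemma \ref{lem:super}). This implements, for fBm, the branching heuristic for small values
described by M\"orters and Ortgiese \cite{MO}. Palm measures enter as they do in
\cite{Monch}, and the final construction is a variant of the mass transference
argument of Beresnevich and Velani \cite{BV}.

We write $p_\eps$ for the centered Gaussian density on $\R^d$ with covariance $\eps I$,
and we set $\beta=H\wedge(1-H)$. The constants implied by $\lesssim$ and $\asymp$ may depend on
fixed parameters, but never on the scale that tends to zero.

\section{Localization}

We start with the standard facts that we need. By \cite{Pitt,Xiao}, the local times have a
version for which $x\mapsto\ell^x$ is vaguely continuous, and for every integer $k\ge1$,
\begin{equation}\label{moments}
	\E[\ell^x(U(t,r))^k]\le C_kr^{k\alpha}\qquad(x\in\R^d,\ t\in\R^N,\ r>0).
\end{equation}
Hence $p_\eps(B(t)-x)\,\d t\to\ell^x$ vaguely as $\eps\to0^+$. For fixed $x$, a fixed
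Lebesgue-null set is a.s.\ $\ell^x$-null. By \eqref{moments} and the Borel--Cantelli lemma,
a.s., for every $\eps>0$ and every bounded set $I$,
\begin{equation}\label{holder}
	\sup_{t\in I}\ell^x(U(t,r))\le r^{\alpha-\eps}\qquad\text{for all small $r$.}
\end{equation}
By scaling, $\ell^0(U(0,r))$ has the law of $r^\alpha\Lambda$.

In order to treat local time as a function of the path, we define, for continuous $y$,
\[
	L_y(D)=\liminf_{\eps\to0^+}\int_Dp_\eps(y(t))\,\d t.
\]
This is a Borel function of $y|_D$. If $p_\eps(y(t))\,\d t$ has a vague limit and $D$ is bounded, then
$L_y(D)$ lies between the limiting masses of the interior and of the closure of $D$.

Let $X$ be a centered Gaussian field, and let $h$ belong to its Cameron--Martin space
\cite{Bogachev}. The Cameron--Martin formula and H\"older's inequality give
\begin{equation}\label{CM}
	\P\{X+h\in A\}\le\P\{X\in A\}^{1-\eps}\exp\big(\|h\|_{\rm CM}^2/(2\eps)\big)
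	\qquad(0<\eps<1).
\end{equation}
The spectral density of $B$ is a multiple of $|\xi|^{-N-2H}$. So the Cameron--Martin space of $B$
contains every smooth $h$ with $h(0)=0$ and compactly supported gradient. By self-similarity, the norm
of $\delta^Hh(\cdot/\delta)$ does not depend on $\delta$.

We now localize. Let $\chi:\R^N\to[0,1]$ be smooth and radial, equal to $1$ on
$U(0,\frac12)$, and supported in $U(0,1)$. Let $W$ be an $\R^d$-valued white noise on
$\R^N\times(0,\infty)$. For $r>0$ put
\begin{align*}
	Y_r(t)&=c_H\int_{\R^N\times(0,r]}\chi\Big(\frac{t-z}{s}\Big)s^{H-\frac{N+1}2}\,W(\d z\,\d s),\\
	G_r(t)&=c_H\int_{\R^N\times(r,\infty)}
	\Big[\chi\Big(\frac{t-z}{s}\Big)-\chi\Big(\frac{-z}{s}\Big)\Big]s^{H-\frac{N+1}2}\,W(\d z\,\d s).
\end{align*}
The field $Y_r-Y_r(0)+G_r$ does not depend on $r$. It is isotropic and $H$-self-similar, and it
has stationary increments. Therefore, for a suitable constant $c_H$, we may take
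\begin{equation}\label{rep}
	B=Y_r-Y_r(0)+G_r.
\end{equation}
The field $G_r$ is smooth and independent of $Y_r$. The field $Y_r$ is stationary, and its
restrictions to sets at mutual distance at least $2r$ are independent. Also,
$r^{-H}Y_r(t+r\,\cdot)$ has the law of $Y:=Y_1$.

Let $v$ be the variance, and $\Psi$ the correlation function, of a coordinate of $Y$.
The spectral density of that coordinate is a multiple of
\[
	\int_0^1|\hat\chi(s\xi)|^2s^{N+2H-1}\,\d s\asymp(1+|\xi|)^{-N-2H}.
\]
Thus the Cameron--Martin space of $Y$ is the $L^2$-Sobolev space $\mathbb H$ of order
$H+N/2$, with an equivalent norm. The field $Y^\circ=Y-\Psi Y(0)$ is independent of $Y(0)$,
and its Cameron--Martin space is $\{h\in\mathbb H:h(0)=0\}$. For smooth $g:\R^N\to\R^d$, let
\[
	\Pi_g=\text{the law of }Y^\circ+g-\Psi g(0).
\]
This is the law of $Y+g$ conditioned to vanish at the origin.

\begin{lemma}\label{lem:palm}
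	Let $g$ be smooth and $X=Y+g$. Almost surely, $p_\eps(X(t))\,\d t$ converges vaguely
	to a measure $\ell_X$. For every Borel function $F\ge0$,
	\begin{equation}\label{palm}
		\E\int F(t,X(t+\cdot))\,\ell_X(\d t)
		=\int p_v(g(t))\int F(t,y)\,\Pi_{g(t+\cdot)}(\d y)\,\d t.
	\end{equation}
	There is a constant $C_0$, independent of $g$, such that
	$\E[\ell_X(D)^2]\le C_0\,\E\ell_X(D)$ for every convex subset $D$ of a unit cube.
\end{lemma}

\begin{proof}
	It is enough to prove the convergence on a bounded open set. By stationarity, we may
	place this set at distance more than $2$ from the origin. On it, \eqref{rep} expresses $B$
	as $Y$ plus an independent smooth field. By Fubini's theorem, the convergence holds for
	at least one smooth $g$. By the Cameron--Martin theorem, it then holds for each smooth $g$.

	For $|t|\le2$, the variables $Y_{|t|/2}(t)$ and $Y_{|t|/2}(0)$ are independent. This gives
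	$1-\Psi(t)\ge(|t|/2)^{2H}$. Also $\Psi\ge0$, and $\Psi(t)=0$ for $|t|\ge2$. So the conditional
	density of $X(t')$ given $X(t)$ is at most $C(|t-t'|\wedge1)^{-Hd}$, and
	\[
		\E[p_\eps(X(t))p_\eps(X(t'))]\le C\,p_{v+\eps}(g(t))\,(|t-t'|\wedge1)^{-Hd}.
	\]
	Since $Hd<N$, the approximating masses of bounded sets are bounded in $L^2$.
	When $F$ is bounded, continuous, and compactly supported in $t$, we obtain
	\eqref{palm} by conditioning on $X(t)$ and letting $\eps\to0^+$. Such functions
	determine the measures on the two sides of \eqref{palm}. The last assertion follows
	from the preceding display and Fatou's lemma.
\end{proof}

The next lemma shows that, on a small ball, the laws $\Pi_g$ and the law of $B$ give almost
the same exponent to every rare event. Write $\|g\|$ for the $C^{N+1}$-norm of $g$ on $U(0,1)$.

\begin{lemma}\label{lem:compare}
	For every $\eps\in(0,1)$ there is $\rho=\rho(\eps)\in\{2^{-1},2^{-2},\dots\}$ with the
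	following property. For every $K>0$ there is a constant $C$ such that
	\[
		\P\{B\in A\}\le C\,\Pi_g(A)^{1-\eps}\qquad\text{and}\qquad
		\Pi_g(A)\le C\,\P\{B\in A\}^{1-\eps},
	\]
	whenever $\|g\|\le K$ and the Borel set $A$ depends only on the path on $U(0,\rho)$.
\end{lemma}

\begin{proof}
	Put $\tau=2\rho\le1$ and $h_g=(g-\Psi g(0))\chi(\cdot/\tau)$. This function vanishes at
	$0$ and agrees with $g-\Psi g(0)$ on $U(0,\rho)$. We claim that
	\begin{equation}\label{small}
		\|h_g\|_{\mathbb H}\lesssim\rho^\beta\|g\|.
	\end{equation}
	A change of variables gives
	$\|\phi(\cdot/\tau)\|_{\mathbb H}\le\tau^{-H}\|\phi\|_{\mathbb H}$. If $\phi$ is smooth and
	$\phi(0)=0$, then $\|\phi(\tau\,\cdot)\chi\|\lesssim\tau\|\phi\|$, and therefore
	$\|\phi\,\chi(\cdot/\tau)\|_{\mathbb H}\lesssim\tau^{1-H}\|\phi\|$. By \eqref{rep},
	\[
		g(t)-\Psi(t)g(0)=[g(t)-g(0)]+\frac{g(0)}{2v}\Big[|t|^{2H}-\frac1d\E|G_1(t)|^2\Big].
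	\]
	The previous estimate covers every term except $|t|^{2H}$. A covariance function belongs to the
	Cameron--Martin space, so $\Psi\in\mathbb H$, and hence $|\cdot|^{2H}\chi\in\mathbb H$.
	Consequently $\||\cdot|^{2H}\chi(\cdot/\tau)\|_{\mathbb H}\lesssim\tau^H$. This proves \eqref{small}.

	The map $g\mapsto h_g$ is linear. Applying \eqref{CM} to $Y^\circ$, we find that
	\begin{equation}\label{gg}
		\Pi_{g'}(A)\le\Pi_g(A)^{1-\eps}\exp\big(C_1\rho^{2\beta}\|g-g'\|^2/\eps\big)
	\end{equation}
	for all smooth $g$ and $g'$, where $C_1$ does not depend on $\rho$ or $\eps$.

	The smooth Gaussian field $g_*=G_1-Y(0)$ is independent of $Y^\circ$, and
	$B=Y^\circ+g_*-\Psi g_*(0)$. Thus $\P\{B\in A\}=\E\,\Pi_{g_*}(A)$. By Fernique's theorem
	we can choose $\rho$ so small that $\E\exp(2C_1\rho^{2\beta}\|g_*\|^2/\eps)<\infty$.
	For the first inequality, take $g'=g_*$ in \eqref{gg} and average. For the second,
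	exchange the roles of $g$ and $g_*$, solve for $\Pi_{g_*}(A)$, and average.
\end{proof}

Next we follow the local time of $Y$ through the dyadic scales. For $j\ge0$, let
$\mathcal F_j$ be generated by the noise with $s>2^{-j}$, and let $S_j=Y-Y_{2^{-j}}$. The field
$S_j$ is smooth and $\mathcal F_j$-measurable. Given a ball $D$, define
\begin{equation}\label{Z}
	Z_j=2^{j\alpha}\,\E[\ell_Y(D)\mid\mathcal F_j]=2^{jN}\int_Dp_v(2^{jH}S_j(t))\,\d t.
\end{equation}
The second equality follows from \eqref{palm} and scaling. One may think of $Z_j$ as the size of the
$j$th generation of a branching process with mean $2^\alpha$. We show that if the limit is small,
then the total population was small as well.

\begin{lemma}\label{lem:super}
	There are constants $c,C>0$, independent of $D$, such that
	\[
		\P\Big\{\ell_Y(D)\le2^{-n\alpha},\ \sum_{j<n}Z_j\ge z\Big\}\le C\e^{-cz}
		\qquad(n\ge1,\ z>0).
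	\]
\end{lemma}

\begin{proof}
	Consider finitely many random variables $\xi_Q\ge0$ with $\E\xi_Q^2\le M\E\xi_Q$. Suppose that they can be split
	into $m$ classes, each of which consists of independent variables. H\"older's inequality and
	the bound $\e^{-u}\le1-u+u^2/2$ give, for $\lambda>0$,
	\begin{equation}\label{laplace}
		\E\exp\Big(-\lambda\sum\xi_Q\Big)
		\le\exp\Big(-\lambda\big(1-\tfrac12mM\lambda\big)\sum\E\xi_Q\Big).
	\end{equation}
	Take $m=3^N$ and $M=\max\{C_0,2^Np_v(0)\}$. Choose $\lambda>0$ so small that
	$mM\lambda\le\frac12$ and $c:=\lambda[2^\alpha(1-\frac12mM\lambda)-1]>0$.

	Split the integral that defines $Z_{j+1}$ over the dyadic cubes $Q$ of side $2^{-j}$. Each
	piece is at most $M$. Given $\mathcal F_j$, the pieces whose cubes have indices congruent
	modulo $3$ are independent. Since $\E[Z_{j+1}\mid\mathcal F_j]=2^\alpha Z_j$,
	inequality \eqref{laplace} yields
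	\[
		\E[\e^{-\lambda Z_{j+1}}\mid\mathcal F_j]\le\e^{-(\lambda+c)Z_j}.
	\]
	Hence $\exp(-\lambda Z_n+c\sum_{j<n}Z_j)$ is a supermartingale, and its mean is at most $1$.

	Now split $2^{n\alpha}\ell_Y(D)$ over the dyadic cubes of side $2^{-n}$. By Lemma
	\ref{lem:palm} and scaling, \eqref{laplace} applies conditionally on $\mathcal F_n$. With
	$2\lambda$ in place of $\lambda$, it gives
	$\E[\exp(-2\lambda2^{n\alpha}\ell_Y(D))\mid\mathcal F_n]\le\e^{-\lambda Z_n}$. Therefore
	\[
		\E\exp\Big(c\sum_{j<n}Z_j-2\lambda2^{n\alpha}\ell_Y(D)\Big)\le1.
	\]
	Markov's inequality now proves the lemma with $C=\e^{2\lambda}$.
\end{proof}

\section{Proof of Theorem \ref{th:kappa}}

We use two results of Molchan \cite{Molchan}. If $d=1$, then, as $\delta\to0^+$,
\begin{align}
	\P\{B\ge-\delta^H\text{ on }U(0,1)\}&=\delta^{N+o(1)},\label{M1}\\
	\P\{B\ge-\delta^H\text{ on }[0,1]\}&=\delta^{1-H+o(1)}\qquad(N=1).\label{M2}
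\end{align}
We also use Slepian's inequality \cite{Slepian}: among centered Gaussian fields with the same
variances, increasing the covariances increases the probability of staying above a given barrier.

\subsection{Proof of the upper bounds}

Let $h=2\delta^H(1-\chi(\cdot/\delta))e_1$, where $e_1$ is the first basis vector of $\R^d$.
The Cameron--Martin norm of $h$ does not depend on $\delta$. If $B_1\ge-\delta^H$ on $U(0,1)$,
then $B+h$ has no zero in $\{\delta\le|t|\le1\}$. So \eqref{CM} and \eqref{M1} give
\[
	\P\{B(t)\ne0\text{ for }\delta\le|t|\le1\}\ge\delta^{N+o(1)}.
\]
On this event, $\Lambda=\ell^0(U(0,\delta))$. By \eqref{moments}, for each $\eps>0$ the
probability that $\ell^0(U(0,\delta))>\delta^{\alpha-\eps}$ decays faster than any power of
$\delta$. Hence $\P\{\Lambda\le\delta^{\alpha-\eps}\}\ge\delta^{N+o(1)}$. It follows that
\begin{equation}\label{tail:lb}
	\P\{\Lambda\le u\}\ge u^{N/\alpha+o(1)},
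\end{equation}
and so $\kappa\le N/\alpha$.

In case (ii), $B(t)$ and $-B(-t')$ are positively correlated for all $t,t'>0$. By Slepian's
inequality and \eqref{M2},
\[
	\P\{\operatorname{sgn}(t)B(t)\ge-\delta^H\text{ for all }|t|\le1\}\ge\delta^{2\alpha+o(1)}.
\]
The same argument, with the shift $\operatorname{sgn}(t)h(t)$, now gives $\kappa\le2$.

\subsection{Proof of the lower bounds}

Let $\eps\in(0,1)$, and take $\rho$ from Lemma \ref{lem:compare}. Set
$D=U(0,\rho/2)$, $D'=U(0,\rho/8)$, and $w=2^{-n\alpha}$. If $t\in D'$, then $D$ lies in the
interior of $U(t,\rho)$. Lemma \ref{lem:compare} and \eqref{palm}, both with $g=0$, therefore show that
\begin{equation}\label{transfer}
	\P\{\rho^\alpha\Lambda\le w\}\lesssim\Pi_0\{y:L_y(U(0,\rho))\le w\}^{1-\eps}
	\lesssim\Theta_n^{1-\eps},
\end{equation}
where
\[
	\Theta_n=\E[\ell_Y(D');\ \ell_Y(D)\le w].
\]

\emph{Step 1: $\kappa>1$.} The bound $\Theta_n\le w$ is immediate, and we must improve it
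by a power of $w$. Fix $t\in D'$. Put $\Delta_i=S_{i+1}-S_i$ and
\begin{align*}
	\zeta_i&=2^{iH}|\Delta_i(t)|+2^{-i(1-H)}\sup_{U(t,2^{-i})}|\nabla\Delta_i|,\\
	K_j&=2^{jH}\sup_{t'\in U(t,2^{-j})}|S_j(t')-Y(t)|.
\end{align*}
The variables $\zeta_i$ are independent and identically distributed, with Gaussian tails. Since
\[
	S_j(t')-Y(t)=\sum_{i<j}[\Delta_i(t')-\Delta_i(t)]-\sum_{i\ge j}\Delta_i(t),
\]
we have $K_j\le\sum_i2^{-\beta|i-j|}\zeta_i$. So $\sum_{j<n}K_j$ is at most a linear combination of
the $\zeta_i$ whose coefficients are nonnegative, are bounded, and have sum $O(n)$. Consequently,
\[
	\E\exp\Big(\sum_{j<n}K_j\Big)\le\e^{C_2n}.
\]
The same bound holds conditionally on $Y(t)=0$. Indeed, the exponential is a convex function of the
Gaussian family $(\Delta_i)$. That family is distributed as the conditioned family plus an independent
centered term, so Jensen's inequality applies.

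Choose $K$ such that $\e^{C_2-K/2}\le2^{-2\alpha}$. If $Y(t)=0$, $K_j\le K$, and
$2^{-j}\le\rho/4$, then \eqref{Z} gives $Z_j\ge c_1$, where $c_1=c_1(K)>0$. Let
$E_n=\{\sum_{j<n}Z_j<c_1n/4\}$. For large $n$, the conditions $E_n$ and $Y(t)=0$ force $K_j>K$ for at
least $n/2$ indices $j<n$. Thus $\P(E_n\mid Y(t)=0)\le w^2$. Since
$E_n\in\mathcal F_n$, formula \eqref{Z} for the ball $D'$ gives
\[
	\E[\ell_Y(D');E_n]=p_v(0)\int_{D'}\P(E_n\mid Y(t)=0)\,\d t\lesssim w^2.
\]
On the complement of $E_n$ we use Lemma \ref{lem:super}. Altogether,
\[
	\Theta_n\lesssim w^2+w\,\e^{-cc_1n/4}\lesssim w^{1+c_2}.
\]
The constant $c_2>0$ does not depend on $\rho$, and hence not on $\eps$. By \eqref{transfer},
$\kappa\ge1+c_2$.

\medskip
\emph{Step 2: Small local time leaves few zeros.} From now on we are in case (i), and
$n$ is large. Let $\Omega_n$ be the event that both of the following hold:
\begin{enumerate}
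	\item[(a)] if $\ell_Y(D)\le w$, then $\sum_{j<n}Z_j\le n^{1.1}$;
	\item[(b)] $2^{jH}|Y-S_j|+2^{-j(1-H)}|\nabla S_j|\le n^{0.6}$ on $D$, for every $j\le n$.
\end{enumerate}
On a cube of side $2^{-j}$, the supremum of the left side of (b) has a Gaussian tail, uniformly in $j$ and in the cube.
A union bound and Lemma \ref{lem:super} give $\P(\Omega_n^c)\lesssim\exp(-cn^{1.1})$.

Suppose that $\Omega_n$ occurs and $\ell_Y(D)\le w$. By (a), there is
$j\in[n-n^{0.9},n)$ with $Z_j\le2n^{0.2}$. If $t\in D$ and $S_j(t)=0$, then (b) shows that
$2^{jH}|S_j|\le1$ on $D\cap U(t,2^{-j}n^{-0.6})$. This set contributes at least a constant
multiple of $n^{-0.6N}$ to $Z_j$. By considering a maximal $2^{1-j}$-separated set of zeros, we
conclude that
\begin{equation}\label{few}
	D\cap S_j^{-1}\{0\}\text{ is covered by $O(n^{0.8N})$ balls of radius $2^{1-j}$.}
\end{equation}
Put $\delta=2^{-n+2n^{0.9}}$. Then $2^j\delta$ grows faster than any power of $n$.

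In Steps 3 and 4 we define a set $A_n$ of paths on $U(0,\rho/8)$ with two properties. First,
$Y(t+\cdot)\in A_n$ for all $t\in D'$ on the event $\Omega_n\cap\{\ell_Y(D)\le w\}$. Second,
\begin{equation}\label{An}
	\P\{B\in A_n\}\le2^{-nN+o(n)}.
\end{equation}
Given such a set, \eqref{palm} and Lemma \ref{lem:compare} yield
\[
	\Theta_n\lesssim\P(\Omega_n^c)+\Pi_0(A_n)\le2^{-nN(1-\eps)+o(n)}.
\]
We insert this in \eqref{transfer} and let $\eps\to0^+$ to obtain
$\P\{\Lambda\le u\}\le u^{N/\alpha+o(1)}$. Together with \eqref{tail:lb}, this proves (i).

\medskip
\emph{Step 3: The set $A_n$ when $N\ge2$.} Let $A_n$ consist of the paths $y$ such that either
$y\ge-\delta^H$ throughout $U(0,\rho/8)$ or $y\le\delta^H$ throughout $U(0,\rho/8)$.
Then \eqref{An} follows from \eqref{M1} and scaling.

For the first property, suppose that $Y(t_1)>\delta^H$ and $Y(t_2)<-\delta^H$ for some
$t_1,t_2\in U(0,\rho/4)$. By (b), $S_j>0$ on $U(t_1,n^22^{-j})$ and $S_j<0$ on
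$U(t_2,n^22^{-j})$. So every segment $[t_1+z,t_2+z]$ with $z\perp t_2-t_1$ and
$|z|\le n^22^{-j}$ contains a zero of $S_j$. The set $D\cap S_j^{-1}\{0\}$ thus projects onto a set that contains an
$(N-1)$-dimensional disk of radius $n^22^{-j}$. Covering that disk takes at least a constant
multiple of $n^{2(N-1)}\ge n^N$ balls of radius $2^{1-j}$. This contradicts \eqref{few}.

\medskip
\emph{Step 4: The set $A_n$ when $N=1$ and $H\le\frac12$.} Let $\mathcal J$ be the family of intervals
$\pm[2^{-i-1},2^{-i}]$ contained in $\{\delta\le|t|\le\rho/8\}$. It has at most $2n$ members.
We say that $y\in A_n$ if one can delete at most $n^{0.9}$ members of $\mathcal J$ so that, on each
component of the union of the others, either $y\ge-\delta^H$ throughout or $y\le\delta^H$ throughout.

For $t\in D'$, each ball in \eqref{few} meets at most two of the intervals $t+J$ with $J\in\mathcal J$. Delete
these intervals. Then $S_j$ has constant sign on each remaining component, and (b) shows that
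$Y(t+\cdot)\in A_n$.

It remains to check \eqref{An}. There are $2^{o(n)}$ ways to choose the deleted intervals and the
signs. Fix one choice, and let $T$ be the union of the remaining intervals. Since $H\le\frac12$, all
covariances of $B$ are nonnegative. By Slepian's inequality, the probability associated with our
choice is at most $\P\{B\ge-\delta^H\text{ on }T\}$. A second application of that inequality, with scaling, gives
\begin{multline*}
	\P\{B\ge-\delta^H\text{ on }U(0,\rho/8)\}\\
	\ge\P\{B\ge-\delta^H\text{ on }T\}\,\P\{B\ge0\text{ on }[1,2]\}^{n^{0.9}}\,
	\P\{B\ge-1\text{ on }[-2,2]\}.
\end{multline*}
The last two probabilities are positive constants. So \eqref{M1} implies \eqref{An}, and
Theorem \ref{th:kappa} is proved.\qed

\section{Proof of Theorem \ref{th:main}}

Fix $x$ and write $\mu=\ell^x$. In this section, $I$ is a closed dyadic cube that does
not contain the origin. There are countably many such cubes, and a.s.\ all of their boundaries are $\mu$-null.
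By Theorem \ref{th:kappa}, $f$ is continuous and strictly decreasing, with $f(\alpha)=\alpha$
and $f(\gamma_*)=0$.

\subsection{Proof of the upper bound}

Let $\gamma\in(\alpha,\infty)$. For $r\in\{2^{-1},2^{-2},\dots\}$, put $\delta=r^{\gamma/\alpha}$,
and cover $I$ by $O(\delta^{-N})$ balls of radius $\delta$ with centers in $I$. Call the ball
with center $t_0$ \emph{marked} if
\[
	|B(t_0)-x|\le\delta^H\log(1/\delta)\qquad\text{and}\qquad\mu(U(t_0,r))\le\delta^\alpha.
\]
If $t\in\mathcal Z^x\cap I$ and $\overline\gamma_x(t)>\gamma$, then $\mu(U(t,2r))\le r^\gamma$
for infinitely many dyadic $r$. The modulus of continuity of $B$ on $I$ is a.s.\
$O(\delta^H\sqrt{\log(1/\delta)})$. So $t$ lies in a marked ball for infinitely many $r$.

We estimate the probability that a ball is marked. Let $r_0=\operatorname{dist}(0,I)/3$.
The noise in $U(t_0,r_0/8)\times[r_0/2,r_0]$ contributes the same nondegenerate
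Gaussian vector to $B(t)$ for every $t\in U(t_0,r_0/8)$. Therefore, given the increments of $B$ in
that ball, $B(t_0)$ has a density that is bounded by a constant. Since $B$ has stationary
increments, for small $r$ the probability of a mark is at most
\begin{equation}\label{mark}
	C\int_{|z|\le\delta^H\log(1/\delta)}\P\{L_{B+z}(U(0,r))\le\delta^\alpha\}\,\d z.
\end{equation}

Let $\eps>0$ be small, and put $\delta'=\delta^{1-\eps}$ and $T=\{\delta'\le|t|\le r\}$. The function
$z(1-\chi(\cdot/\delta'))$ equals $z$ on $T$. Its Cameron--Martin norm is
$O(|z|(\delta')^{-H})=O(1)$. By \eqref{CM}, the integrand in \eqref{mark} is
$O(\P\{\ell^0(T)\le\delta^\alpha\}^{1-\eps})$. Furthermore,
\begin{align*}
	\P\{\ell^0(T)\le\delta^\alpha\}
	&\le\P\{r^\alpha\Lambda\le2\delta^{\alpha(1-2\eps)}\}
	+\P\{\ell^0(U(0,\delta'))>\delta^{\alpha(1-2\eps)}\}\\
	&\lesssim\big(\delta^{\alpha(1-2\eps)}r^{-\alpha}\big)^{\kappa-\eps}.
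\end{align*}
Here we used \eqref{kappa} for the first term. By \eqref{moments}, the second term decays faster
than any power of $\delta$.

Since $r^\alpha=\delta^{\alpha^2/\gamma}$ and $\eps$ is arbitrary, the expected number of
marked balls is at most
\[
	\delta^{-N+Hd+\kappa\alpha-\kappa\alpha^2/\gamma+o(1)}=\delta^{-f(\gamma)+o(1)}.
\]
Now sum over dyadic $r$. If $f(\gamma)<0$, then a.s.\ only finitely many balls are marked.
If $\tau>f(\gamma)\ge0$, then the $\tau$th powers of the radii of all marked balls have
a finite sum a.s. We apply this to all $I$ and all rational $\gamma$, and we use the continuity of $f$.
It follows that a.s., for every $\gamma>\alpha$,
\begin{equation}\label{UB}
	\dimh\{t\in\mathcal Z^x:\overline\gamma_x(t)\ge\gamma\}\le f(\gamma),
\end{equation}
and the set is empty when $\gamma>\gamma_*$. The same covering, without the condition on $\mu$,
proves \eqref{UB} for $\gamma=\alpha$.

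\subsection{Proof of the lower bound}

For $\gamma\in(\alpha,\gamma_*)$, define
\[
	b(\gamma)=\gamma f(\gamma)/\alpha=\alpha-(\kappa-1)(\gamma-\alpha)\in(0,\alpha).
\]
We first show that balls of radius $a$ and mass about $a^\gamma$ are well distributed with respect to $\mu$.

\begin{proposition}\label{pr:dense}
	Let $\gamma\in(\alpha,\gamma_*)$ and $\eps\in(0,b(\gamma))$. There is a nonrandom sequence
	of pairs $(a,R)\to(0,0)$, with $R$ a power of $2$, $a\le R$, and
	$R^\alpha\le a^{b(\gamma)-\eps}$, that has the following property. Call a dyadic cube
	$J\subset I$ of side $R$ \emph{good} if it contains a point $t_J$ such that
	\begin{equation}\label{good}
		a^{\gamma+\eps}\le\mu(U(t_J,a))\le\mu(U(t_J,2a))\le a^{\gamma-\eps}.
	\end{equation}
	Then the total $\mu$-mass of the cubes that are not good tends to zero a.s.
\end{proposition}

\begin{proof}
	Write $b=b(\gamma)$ and $\eta=\eps/(\gamma+3)$. Choose $\eps'>0$ with
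	$\kappa/(1-\eps')<\kappa+\eta$, and take $\rho=\rho(\eps')$ from Lemma \ref{lem:compare}.
	Let $u\to0^+$ along a sequence on which $\P\{\Lambda\le u\}=u^{\kappa+o(1)}$. Choose powers
	$r$ and $R$ of $2$, and a number $a$, such that
	\[
		r^{\gamma-\alpha}\asymp u,\qquad R^\alpha\asymp r^{b-(\gamma+2)\eta},\qquad a=\rho r/4.
	\]
	For small $u$ we have $a\le r\le R$ and $R^\alpha\le a^{b-\eps}$. It is enough to prove
	convergence in probability, since we can then pass to a subsequence.

	\medskip
	\emph{Step 1: One cell.} Consider the set of paths
	\[
		A=\{y:L_y(U(0,\rho))\le\rho^\alpha u,\ L_y(U(0,\rho/4))\ge\rho^\alpha u^{1+\eta}\}.
	\]
	By \eqref{kappa} and the choice of $u$,
	\[
		\P\{B\in A\}\ge\P\{\Lambda\le u\}-\P\{\Lambda<4^\alpha u^{1+\eta}\}=u^{\kappa+o(1)}.
	\]
	Fix $K>0$. Let $X=Y+g$, where the $C^{N+1}$-norm of $g$ on $U(0,2)$ is at most $K$. Put
	\[
		T_X=\{t\in U(0,\rho/4):X(t+\cdot)\in A\}.
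	\]
	By \eqref{palm} and Lemma \ref{lem:compare},
	$\E\ell_X(T_X)\gtrsim\P\{B\in A\}^{1/(1-\eps')}$. On the other hand,
	$\ell_X(T_X)\le\rho^\alpha u$, because $T_X\subset U(t,\rho/2)$ for every $t\in T_X$.
	Thus, for small $u$ and uniformly in $g$,
	\begin{equation}\label{cell}
		\P\{\ell_X(T_X)>0\}\ge u^{\kappa-1+\eta}.
	\end{equation}
	This event depends only on the restriction of $X$ to $U(0,1)$.

	\medskip
	\emph{Step 2: Regular cells carry most of the mass.} By \eqref{rep}, $B-x=Y_r+V$, where
	$V=G_r-Y_r(0)-x$. For small $r$, the field $V$ is independent of the restriction of $Y_r$ to
	the $r$-neighborhood of $I$. For a dyadic cube $Q\subset I$ of side $r$ and center $t_Q$, put
	\[
		X_Q=r^{-H}[B(t_Q+r\,\cdot)-x],\qquad g_Q=r^{-H}V(t_Q+r\,\cdot).
	\]
	Given $V$, the field $X_Q$ has the law of $Y+g_Q$ on $U(0,1)\cup[-\frac12,\frac12]^N$.
	Also, $\mu(t_Q+rD)=r^\alpha\ell_{X_Q}(D)$. In particular,
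	\begin{equation}\label{mean}
		\E[\mu(Q)\mid V]=\int_Qp_{vr^{2H}}(V(t))\,\d t\le p_v(0)r^\alpha.
	\end{equation}
	Call $Q$ \emph{regular} if the $C^{N+1}$-norm of $g_Q$ on $U(0,2)$ is at most $K$. By \eqref{mean},
	\[
		\E[\mu(Q);Q\text{ is irregular}]
		=\int_Qp_{|t|^{2H}}(x)\,\P(Q\text{ is irregular}\mid B(t)=x)\,\d t.
	\]
	When $B(t)=x$, the function $g_Q$ coincides with the centered Gaussian field
	\[
		\Gamma=r^{-H}[G_r(t_Q+r\,\cdot)-G_r(t)-Y_r(t)].
	\]
	By scaling and translation invariance, the expected $C^{N+1}$-norm of $\Gamma$ on $U(0,2)$ is bounded,
	uniformly in $r$, $Q$, and $t\in Q$. Write $\Gamma=\Gamma^\circ+\sum_im_iB_i(t)$, where the $m_i$ are
	nonrandom functions and $\Gamma^\circ$ is independent of $B(t)$. By Jensen's inequality, the expected norm of each summand
	is at most that of $\Gamma$. Since $\E|B_i(t)|$ is bounded below on $I$, the norms of the
	$m_i$ are bounded. So the expected norm of $\Gamma$ given $B(t)=x$ is bounded as well.
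	Markov's inequality now shows that the expected total mass of the irregular cubes is at most
	$C/K$, where $C$ depends on neither $r$ nor $K$.

	\medskip
	\emph{Step 3: Many independent cells.} Call a dyadic cube $J\subset I$ of side $R$ \emph{rich} if
	it contains at least $(R/r)^\alpha R^\eta$ regular cubes.

	Suppose that $J$ contains a regular cube. Then $|V|\le Kr^H$ somewhere in $J$. Hence
	$|B-x|\le R^H\log(1/R)$ at the center of $J$, unless $\sup_J|Y_r|$ or the oscillation of $B$ on $J$
	exceeds $\frac13R^H\log(1/R)$. Since $r$ is comparable to a fixed power of $R$, Gaussian tail bounds show that the
	probability of these exceptions decays faster than any power of $R$. So the expected number of
	cubes $J$ that contain a regular cube is $O(R^{-\alpha}\log^d(1/R))$. By \eqref{mean}, the
	expected total mass of the regular cubes that lie outside the rich cubes is
	\[
		O\big(R^{-\alpha}\log^d(1/R)\cdot(R/r)^\alpha R^\eta\cdot r^\alpha\big)=o(1).
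	\]

	Given $V$, the events $\{\ell_{X_Q}(T_{X_Q})>0\}$ are independent for cubes $Q$ whose indices are
	congruent modulo $4$. By \eqref{cell}, the conditional probability that none of them occurs
	in a given rich cube is at most
	\[
		\exp\big(-4^{-N}(R/r)^\alpha R^\eta u^{\kappa-1+\eta}\big)\le\exp(-c_3r^{-\eta}),
	\]
	where $c_3>0$. Here we used $r^{-\alpha}u^{\kappa-1}\asymp r^{-b}$ and
	$R^\eta u^\eta\gtrsim r^{(\gamma+1)\eta}$. There are $O(R^{-N})$ cubes $J$. So, with probability
	tending to one, every rich cube contains a point $t$ such that
	\[
		(\rho r)^\alpha u^{1+\eta}\le\mu(U(t,a))\le\mu(U(t,2a))\le(\rho r)^\alpha u.
	\]
	Since $(\rho r)^\alpha u\asymp a^\gamma$, this implies \eqref{good} for small $u$. The cubes that
	are not rich have expected total mass at most $C/K+o(1)$. The definition of a good cube does not involve
	$K$, so we finish by letting $K\to\infty$.
\end{proof}

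The rest of the proof is deterministic. Fix an outcome for which dyadic boundaries are $\mu$-null,
\eqref{holder} and \eqref{UB} hold, and Proposition \ref{pr:dense} holds for all $I$ and all
admissible rational parameters.

Let $O$ be an open set that meets $\mathcal Z^x$, and let $\gamma\in[\alpha,\gamma_*]$. By
\eqref{UB}, $\overline\gamma_x$ is finite on $\mathcal Z^x$, so $\mu(O)>0$. Choose $I\subset O$,
and a compact subset of the interior of $I$ that has positive $\mu$-mass. Let $\nu_0$ be the
normalized restriction of $\mu$ to this compact set, and let $a_0$ be the distance from the set to $\partial I$.
Take rational numbers $\gamma_k\in(\alpha,\gamma_*)$ and $\eps_k\in(0,b(\gamma_k))$ with
$\gamma_k\to\gamma$ and $\eps_k\to0$.

We construct probability measures $\nu_k$ on $I$, each with a bounded density with respect to
$\mu$. Suppose that $\nu_{k-1}$ is given. Apply Proposition \ref{pr:dense} with $(\gamma_k,\eps_k)$, and take
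$(a_k,R_k)$ so far along its sequence that:
\begin{enumerate}
	\item[(A)] $(\sqrt N+1)R_k\le a_{k-1}/4$;
	\item[(B)] the good cubes have total $\nu_{k-1}$-mass $q_k\ge1-2^{-k}$;
	\item[(C)] $\nu_{k-1}(J)\le R_k^{\alpha-\eps_k}$ for every dyadic cube $J$ of side $R_k$.
\end{enumerate}
Conditions (B) and (C) can be met because $\nu_{k-1}$ has a bounded density; for (C) we also use
\eqref{holder}. Define
\[
	\nu_k=\frac1{q_k}\sum_{J\text{ good}}\nu_{k-1}(J)\,
	\frac{\mu(\,\cdot\,\cap U(t_J,a_k))}{\mu(U(t_J,a_k))}.
\]
At stage $k$, the retained mass moves a distance at most $(\sqrt N+1)R_k$. By (A), the total
displacement after stage $k$ is at most
\begin{equation}\label{move}
	2(\sqrt N+1)R_{k+1}\le a_k/2.
\end{equation}
In particular, all of the measures are carried by $I$. Let $\nu$ be a weak subsequential limit of $(\nu_k)$.
It is a probability measure on the compact set $\mathcal Z^x\cap I$.

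By \eqref{move}, each $t\in\operatorname{supp}\nu$ is within $3a_k/2$ of one of the points $t_J$
of stage $k$. So \eqref{good} gives $\mu(U(t,a_k/2))\le a_k^{\gamma_k-\eps_k}$ for every $k\ge1$. Hence
\begin{equation}\label{thin}
	\overline\gamma_x\ge\gamma\qquad\text{on }\operatorname{supp}\nu.
\end{equation}
If $\gamma=\gamma_*$, then \eqref{thin} and \eqref{UB} show that $\mathcal T^x(\gamma_*)\cap O$ is
nonempty and has dimension zero, as required.

Suppose that $\gamma<\gamma_*$, and let $0<\theta<f(\gamma)/\alpha$. Note that $\theta<1$.
Consider $t\in I$ and $s\in[R_{k+1},R_k]$. By \eqref{move} and the fact that $\prod_iq_i>0$, we have
$\nu(U(t,s))\lesssim\nu_k(U(t,Cs))$, where $C$ depends only on $N$. Since $a_k\le R_k$, only a
bounded number of the terms that define $\nu_k$ charge $U(t,Cs)$. So (C) and \eqref{good} give
\begin{align*}
	\nu(U(t,s))&\lesssim R_k^{\alpha-\eps_k}\min\big\{1,\ a_k^{-\gamma_k-\eps_k}\mu(U(t,Cs))\big\}\\
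	&\le a_k^{\,b(\gamma_k)-2\eps_k-\theta(\gamma_k+\eps_k)}\,\mu(U(t,Cs))^\theta.
\end{align*}
The second line uses $\min\{1,z\}\le z^\theta$, $R_k^\alpha\le a_k^{b(\gamma_k)-\eps_k}$, and $a_k\le R_k$.
The exponent of $a_k$ tends to $\gamma(f(\gamma)/\alpha-\theta)>0$. Since $\theta$ is arbitrary, \eqref{holder} shows that,
for every $\tau<f(\gamma)$,
\[
	\sup_{t\in I}\nu(U(t,s))=O(s^\tau)\qquad\text{as }s\to0^+.
\]
Thus $\nu$ vanishes on every set of Hausdorff dimension less than $f(\gamma)$.

By \eqref{UB} and the strict monotonicity of $f$, the set
$\{t\in\mathcal Z^x:\overline\gamma_x(t)>\gamma\}$ is a countable union of such sets. Together with
\eqref{thin}, this shows that $\nu$ is carried by $\mathcal T^x(\gamma)\cap O$. Therefore
$\dimh(\mathcal T^x(\gamma)\cap O)\ge f(\gamma)$, and Theorem \ref{th:main} is proved.\qed

\end{document}
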